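# A third main term in the first moment of cubic $L$-functions over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q\equiv2\pmod3$ be an odd prime power. We evaluate the first moment of the primitive cubic $L$-functions of genus $g$ over $\mathbb F_q[T]$ with error $O(q^{(5/8+\varepsilon)g})$. The best previous exponent was $23/28$. Besides the known terms of orders $q^g$ and $q^{5g/6}$, the formula contains a new explicit term of order $q^{3g/4}$.

## 1. Introduction

Fix an odd prime power $q\equiv2\pmod 3$; implied constants may depend on $q$. For even $g$ put $m=g/2+1$ and
$$\mathfrak M(g)=\sum_{\substack{\chi\text{ primitive cubic}\\ \operatorname{genus}(\chi)=g}}L(\tfrac12,\chi).$$
Throughout, $\omega$ runs over the cube roots of unity and $p$ over the monic primes of $\mathbb F_q[T]$. We write
$$R=|p|=q^{\deg p},\qquad \eta=(-1)^{\deg p},\qquad \ell(y)=(1-y)(1-\eta y).$$

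### Previous results

David, Florea and Lalín [DFL] proved $\mathfrak M(g)=\mathcal Cq^{2m}+O(q^{(7/8+\varepsilon)g})$, and Hong and Fang [HF] gave a second proof. The best known result is due to Hong [H1, Theorem 1.1]:
$$\mathfrak M(g)=\mathcal Cq^{2m}+q^{5m/3}\sum_\omega c_\omega\omega^m+O\big(q^{(23/28+\varepsilon)g}\big).\tag{1.1}$$
In our notation the constants are
$$\mathcal C=\prod_p\ell(R^{-1})\Big(\frac1{1-R^{-3/2}}+\frac{1+\eta}R\Big),$$
$$c_\omega=\frac{1+q^{1/3}\bar\omega}{3(1-q^{1/6}\omega)}\prod_p\ell(R^{-1})\big(1-\omega^{\deg p}R^{-5/6}\big)\Big(\frac{1+\omega^{\deg p}R^{-5/6}}{1-R^{-3/2}}+\frac{1+\eta}R\Big).$$
Over $\mathbb Q$, the exponent $23/28$ is known under GRH [H2]. Two-term formulas for different families, of Hecke characters over fields containing the cube roots of unity, are proved in [DIPP].

### New results

Given $\omega$ and $p$, put $t=R^{-1/4}$ and $\vartheta=\bar\omega^{\deg p}t^2$. Define
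$$S_0=\ell(t^4)+\ell(t^3)\vartheta,\quad S_1=\ell(t^4)t^4+\ell(t^3)\vartheta^2,\quad S_2=\ell(t)t^8,\quad S_{n+3}=t^6S_n,$$
$$J_p=\sum_{n\ge0}S_n+(1+\eta)(1-t^3)(1-t^4)(t^4+t^3\vartheta),$$
$$d_\omega=\frac{q+1+3\sqrt q\,\mathbf 1_{\omega=1}}{3(1-\sqrt q)(1-\bar\omega\sqrt q)}\prod_p(1-t^4)(1-\vartheta)J_p.\tag{1.2}$$

**Theorem 1.** *For every $\varepsilon>0$,*
$$\mathfrak M(g)=\mathcal Cq^{2m}+q^{5m/3}\sum_\omega c_\omega\omega^m+q^{3m/2}\sum_\omega d_\omega\omega^m+O_\varepsilon\big(q^{(5/8+\varepsilon)g}\big).$$
*The product (1.2) converges absolutely, $d_{\bar\omega}=\overline{d_\omega}$, and $d_1>0$.*

This determines the true order of the error in (1.1): it is $O(q^{3g/4})$ and is not $o(q^{3g/4})$.

**Theorem 2.** *Uniformly for monic $h\in\mathbb F_q[T]$, the twisted moment $\sum_\chi\chi(h)L(\frac12,\chi)$ over the same family equals the two main terms of [H1, Theorem 1.2] plus*
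$$q^{3m/2}\sum_\omega d_\omega(h)\omega^m+O_\varepsilon\big(q^{(5/8+\varepsilon)g}|h|^{3/4+\varepsilon}\big).$$
*Here $d_\omega(h)$ is (1.2) with $J_p$ replaced, for $p\mid h$, by $R^{j/2}\sum_{n\ge j}S_n$, where $j\in\{0,1,2\}$ and $j\equiv-\operatorname{ord}_ph\pmod 3$.*

The error in [H1, Theorem 1.2] is $O(q^{(23/28+\varepsilon)g}|h|^{5/14+\varepsilon})$. It is nontrivial only for $|h|<q^{g/2}$, and ours is smaller throughout that range.

### Method

We start from a double Dirichlet series of cubic Gauss sums that has a simple functional equation. It is a non-split analogue of the Rankin–Selberg series of Diaconu [D1]. Sieving such a series to find lower order terms is the strategy of [D2, DW, DIPP], and our local form of the functional equation is modelled on the Chinta–Gunnells action [CG]. Keeping the Möbius cancellation in a sieve variable is the idea of [H1].

Here the sieve is replaced by a deformation of the local factors with two complex parameters. The Riemann hypothesis, applied before and after the functional equation, continues the deformed series to three tubes in $\mathbb C^4$. Their convex hull gives the exponent $5/8$. We use [H1] only to identify the coefficients of the first two main terms.

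## 2. Tools

### 2.1. Characters

Let $\mathcal M_q$ and $\mathcal M_{q^2}$ be the sets of monic polynomials over $\mathbb F_q$ and $\mathbb F_{q^2}$. The letter $\pi$ denotes a prime of $\mathcal M_{q^2}$. We put $\|F\|=q^{2\deg F}$ and write $\bar F$ for the Galois conjugate of $F$. If $\eta=1$, then $p=\pi\bar\pi$ is *split*, with $\|\pi\|=R$. Otherwise $p$ is *inert*, with $\|p\|=R^2$.

The cubic residue symbol over $\mathbb F_{q^2}[T]$ satisfies $\chi_F(G)=\chi_G(F)$ and $\chi_{\bar F}(\bar G)=\overline{\chi_F(G)}$ for monic $F,G$. Hence
$$\chi_\pi(\bar\pi)=1\quad(\pi\neq\bar\pi),\qquad \chi_p(p')=1\quad(p\ne p').\tag{2.1}$$

Let $\mathcal P$ be the set of squarefree $F\in\mathcal M_{q^2}$ with $(F,\bar F)=1$. The characters in $\mathfrak M(g)$ are the restrictions to $\mathbb F_q[T]$ of the $\chi_F$ with $F\in\mathcal P$ and $\deg F=m$, each occurring once [DFL, §2].

With Hayes's exponential $e_{q^2}$, put
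$$\mathfrak g(M,F)=\|F\|^{-1/2}\sum_{c\bmod F}\chi_F(c)e_{q^2}(cM/F),\qquad\gamma(F)=\mathfrak g(1,F).$$
We have $\gamma(p)=1$ by [DFL, Lemma 4.4]. With (2.1), this gives $\gamma(\bar\pi)=\overline{\gamma(\pi)}$.

We write $L$ for $L$-functions over $\mathbb F_q[T]$ and $L_{q^2}$ for those over $\mathbb F_{q^2}[T]$. For $F\in\mathcal P$, including $F=1$, the function $\mathcal L(w,\chi_F)=(1-q^{1-w})L(w,\chi_F)$ is entire. Its functional equation [DFL, Lemma 2.3, Corollary 2.4 and proof of Lemma 4.2] is
$$\gamma(F)\mathcal L(w,\bar\chi_F)=\|F\|^{1/2-w}\mathcal L(1-w,\chi_F).\tag{2.2}$$

Let $\psi$ be a nonprincipal character modulo $M$ over $\mathbb F_Q[T]$, where $Q\in\{q,q^2\}$. Let $\Re w\ge\frac12+\delta$ with $0<\delta<\frac12$. The Euler product and Weil's Riemann hypothesis give
$$|\log L_Q(w,\psi)|\le\sum_{j\ge1}\min(Q^j,Q^{j/2}\deg M)\,Q^{-j(1/2+\delta)}\ll_\delta(\deg M)^{1-2\delta}.$$
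Therefore
$$|L_Q(w,\psi)|^{\pm1}\ll_{\delta,\varepsilon}q^{\varepsilon\deg M}.\tag{2.3}$$
By (2.2), (2.3) and the maximum principle, locally uniformly in $w\in\mathbb C$,
$$\mathcal L(w,\bar\chi_F)\ll_\varepsilon\|F\|^{\max(0,\,1/2-\Re w)+\varepsilon}.\tag{2.4}$$

### 2.2. Gauss sums

For finite products $F=\prod\pi^{f_\pi}$ and $M=\prod\pi^{k_\pi}$ with integer exponents, put
$$\theta(F,M)=\prod_{\pi\ne\pi'}\chi_\pi(\pi')^{f_\pi(f_{\pi'}-k_{\pi'})},$$
where the product is over ordered pairs. This depends only on $F$ and $M$ modulo cubes. By reciprocity,
$$\theta(IF,N)=\theta(I,N)\,\theta(F,IN).\tag{2.5}$$
Twisted multiplicativity of Gauss sums says that $\mathfrak g(M,F)=\theta(F,M)\prod_\pi\mathfrak g(\pi^{k_\pi},\pi^{f_\pi})$.

Let $X_\pi$ be an indeterminate. Put $P=\|\pi\|$, $U_\pi=P^{1/2}X_\pi$ and $z_\pi=U_\pi^3/P$. The standard evaluation at prime powers [DFL, Lemma 2.12] gives
$$G_{\pi,n}:=\frac1{1-z_\pi}\sum_{f\ge0}\mathfrak g(\pi^n,\pi^f)X_\pi^f=\frac{\alpha_{\pi,n}+\beta_{\pi,n}}{1-z_\pi},$$
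where $\alpha_{\pi,0}=1$ and the remaining values are as follows.

| $n \bmod 3$ | $\alpha_{\pi,n}-\alpha_{\pi,n-1}$ for $n\ge1$ | $\beta_{\pi,n}$ |
|---|---|---|
| $0$ | $U_\pi^n$ | $\gamma(\pi)P^{-1/2}U_\pi^{n+1}$ |
| $1$ | $0$ | $\overline{\gamma(\pi)}P^{-1/2}U_\pi^{n+1}$ |
| $2$ | $-U_\pi^{n+1}/P$ | $0$ |

Put $K_{\pi,0}=\beta_{\pi,0}G_{\pi,1}$, $K_{\pi,1}=\beta_{\pi,1}G_{\pi,0}$ and $K_{\pi,2}=0$. Since $\beta_{\pi,0}\beta_{\pi,1}=z_\pi$, we have
$$G_{\pi,j}-K_{\pi,j}=1\qquad(j=0,1,2),\tag{2.6}$$
$$G_{\pi,j}-U_\pi^{-3}K_{\pi,j}=\frac{1-P^{-1}+(1-U_\pi^{-3})\beta_{\pi,j}}{1-z_\pi}\qquad(j=0,1).\tag{2.7}$$

### 2.3. Hoffstein's functional equation

For $M\in\mathcal M_{q^2}$ and $|u|<q^{-2}$ let
$$D(M;u)=(1-q^3u^3)^{-1}\sum_{F\in\mathcal M_{q^2}}\mathfrak g(M,F)u^{\deg F}.$$
The prefactor equals $\prod_\pi(1-z_\pi)^{-1}$ at $X_\pi=u^{\deg\pi}$. Let $D_r$ be the part of $D$ with $\deg F\equiv r\pmod 3$.

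We use the theorem of Hoffstein [Ho] and Patterson [P], as stated in [DFL, Proposition 3.2, Remark 3.3 and (26)]. Their base field is our $\mathbb F_{q^2}$ and their variable is our $u/q$. The theorem says that $(1-q^5u^3)D_r(M;u)$ is a polynomial, and that
$$(1-q^5u^3)D_r(M;u)=y^{\deg M}\Big[(1-q^2)y^{1-l}D_r(M;u')-\tau_l\,\frac{1-y^3}{y^2}D_{r+l}(M;u')\Big].$$
Here $y=qu$, $u'=1/(q^2u)$, and $l\in\{0,1,2\}$ is congruent to $\deg M+1+r$ modulo $3$. The $\tau_l$ are the Gauss sums of the characters of $\mathbb F_{q^2}^\times$ of order dividing $3$. Thus $\tau_0=-1$, and $\tau_1=\tau_2=q$ because $\gamma(T)=1$.

Sum over $r$, noting that $r\mapsto r+l$ changes $l$ to $-l$. Then insert $D_r(M;u')=\frac13\sum_\omega\omega^{-r}D(M;\omega u')$. The result is
$$(1-q^5u^3)D(M;u)=\sum_\omega\Gamma_\omega(u)\,(\omega qu)^{\deg M}D\Big(M;\frac\omega{q^2u}\Big),\tag{2.8}$$
where, with $Z=\omega qu$,
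$$\Gamma_\omega(u)=\frac{1+Z+Z^2}{3Z^2}\Big[(q+1)(1-qZ)-3q(1-Z)\mathbf 1_{\omega=1}\Big].$$
By (2.8) and the maximum principle, on any fixed disc
$$(1-q^5u^3)D(M;u)\ll\|M\|^{O(1)}.\tag{2.9}$$

### 2.4. Tubes

A *tube* is the set of points of $\mathbb C^4$ whose real part lies in a given open set, its *base*. We use the following consequence of Bochner's tube theorem [B].

**(T)** *If two functions are holomorphic on convex tubes and agree on a nonempty open set, then they have a common holomorphic extension to the convex hull of the two tubes.*

Indeed, they agree on the whole intersection, which is convex, and Bochner's theorem applies to the connected union.

## 3. The deformed series

We use complex variables $(s,w,a,b)$ and put $u=q^{-2s}$, $v=q^{-w}$.

### 3.1. Weights

Let $Y$ be a further indeterminate. A *block* at $p$ is an expression
$$c\,Y^n\prod_{\pi\mid p}X_\pi^{i_\pi}G_{\pi,k_\pi},\qquad c\in\mathbb C,\quad n,k_\pi\ge0,\quad k_\pi\equiv n+i_\pi\pmod3.$$
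Its *dual* is obtained by multiplying it by $\prod_{\pi\mid p}U_\pi^{\,n-2i_\pi-k_\pi}$. These exponents are multiples of $3$. A *weight* is a specified sum of blocks, and its dual, marked by $*$, is taken block by block.

For a family of weights $\psi=(\psi_p)$ define
$$\mathcal G[\psi](u,v)=\sum_{F,N}\theta(F,N)\prod_p[\psi_p]_{F,N}.$$
Here $N=\prod p^{n_p}$ runs over $\mathcal M_q$, and $F=\prod\pi^{f_\pi}$ runs over finite products with $f_\pi\in\mathbb Z$. The symbol $[\psi_p]_{F,N}$ is the term of the series $\psi_p$ in $Y^{n_p}\prod_{\pi\mid p}X_\pi^{f_\pi}$, evaluated at $Y=v^{\deg p}$ and $X_\pi=u^{\deg\pi}$.

By (2.6), we may regard $Y^n$ as the weight $Y^n\prod_{\pi\mid p}(G_{\pi,j}-K_{\pi,j})$, where $j\equiv n\pmod 3$. Define the weights
$$H=\sum_{n\ge0}Y^n\prod_{\pi\mid p}G_{\pi,n},\qquad H^0=\prod_{\pi\mid p}G_{\pi,0},$$
$$A=-\prod_{\pi\mid p}K_{\pi,0},\qquad B=\sum_{n\ge1}Y^n-(H-H^0),$$
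$$C=-\sum_{\pi\mid p}z_\pi G_{\pi,0}\,(G_{\bar\pi,0}-K_{\bar\pi,0})\quad(p\text{ split}),\qquad C=0\quad(p\text{ inert}).$$
The weights $H$ and $H^0$ are self-dual. Our deformation and its dual are
$$\phi_p=H+R^{-a}A+R^{-b}B+R^{-a-b}C,$$
$$\phi_p^*=H+R^{-a}A^*+R^{-b}B^*+R^{-a-b}C^*.$$
Both $\mathcal G[\phi]$ and $\mathcal G[\phi^*]$ converge absolutely when $\Re s>1$, $\Re w>1$, and $\Re a,\Re b$ are large in terms of $\Re s$.

Since $K_{\pi,0}=G_{\pi,0}-1$, at $a=b=0$ we have
$$\phi_p=\frac1{1-Y}+\mathbf 1_{p\text{ split}}\big(\gamma(\pi)X_\pi+\gamma(\bar\pi)X_{\bar\pi}\big).\tag{3.1}$$

### 3.2. The functional equation

**Proposition 3.** *For sufficiently large $\kappa$, the function $(1-q^5u^3)\mathcal G[\phi]$ extends holomorphically to the tube $|\Re s|<2$, $\ \Re w,\Re a,\Re b>\kappa$. On the part where $\Re s<0$,*
$$(1-q^5u^3)\,\mathcal G[\phi](u,v)=\sum_\omega\Gamma_\omega(u)\,\mathcal G[\phi^*]\Big(\frac\omega{q^2u},\ \omega quv\Big).\tag{3.2}$$

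*Proof.* Expand $\mathcal G[\phi]$ by choosing one block at each $p$, equal to $H^0$ for all but finitely many $p$. For a given choice put
$$N=\prod p^{n_p},\qquad I=\prod\pi^{i_\pi},\qquad M=\prod\pi^{k_\pi},$$
and let $c$ be the product of the constants. Since $M$ equals $IN$ up to cubes, (2.5) shows that this choice contributes
$$c\,\theta(I,N)\,v^{\deg N}u^{\deg I}D(M;u).$$

There are $O(1)$ blocks for each $n$, with constants $\ll R^{O(1)}$ and exponents $i_\pi,k_\pi\ll n+1$. Every block other than $H^0$ has $n\ge1$ or carries the factor $R^{-a}$. Multiply the contributions by $1-q^5u^3$. By (2.9), for $|\Re s|<2$ their sum is majorized by a constant times
$$\prod_p\Big(1+R^{O(1)-\kappa}+\sum_{n\ge1}R^{n(O(1)-\kappa)}\Big),$$
which is finite for large $\kappa$. This gives the continuation.

Put $u_1=\omega/(q^2u)$ and $v_1=\omega quv$. For $-2<\Re s<0$ and $\kappa$ large, the corresponding expansion of $\mathcal G[\phi^*](u_1,v_1)$ converges absolutely. The dual of our choice contributes
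$$c\,\theta(I,N)\,v_1^{\deg N}u_1^{\deg I}(qu_1)^{\deg N-2\deg I-\deg M}D(M;u_1).$$
Since $\deg M\equiv\deg N+\deg I\pmod 3$, this equals
$$c\,\theta(I,N)\,v^{\deg N}u^{\deg I}(\omega qu)^{\deg M}D(M;u_1).$$
Thus (3.2) follows from (2.8) term by term. ∎

## 4. Continuation by the Riemann hypothesis

### 4.1. Regrouping by primitive characters

Consider a monomial $Y^nX_\pi^fX_{\bar\pi}^{f'}$ in one of the weights above or its dual. For inert $p$ the monomial is $Y^nX_p^f$, and we set $f'=f$. By §2.2, each of $f,f'$ is congruent to $0$ or $n+1$ modulo $3$.

Call the monomial *unramified* if $f\equiv f'\pmod 3$. Say that it *belongs to $\pi$* if $f-f'\equiv1\pmod 3$. In that case $(f,f',n)\equiv(1,0,0)$ or $(0,2,1)$, so $f'+n\equiv0$. Every monomial is unramified or belongs to exactly one of $\pi,\bar\pi$.

For $\xi^3=1$, let $e_p(\xi)$ be the sum of the unramified terms, each multiplied by $\xi^{f+n}$. Put
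$$E_p(\xi)=(1-\xi Y)e_p(\xi).$$
Let $\gamma(\pi)\rho_p$ be the sum of the terms belonging to $\pi$. All these sums are evaluated at $Y=R^{-w}$ and $X_\pi=\|\pi\|^{-s}$. By symmetry, $\bar\pi$ gives the same $\rho_p$. For inert $p$ we have $\rho_p=0$.

Take a nonzero term of $\mathcal G[\psi]$, where $\psi=\phi$ or $\phi^*$. Up to cubes, write $F=IF_0$ with $I\in\mathcal M_q$ and $F_0\in\mathcal P$. By (2.1), $\theta(I,N)=1$, so (2.5) gives $\theta(F,N)=\theta(F_0,IN)$. We have just seen that the exponent of $IN$ at each $p\mid F_0\bar F_0$ is divisible by $3$. Also $\gamma(F_0)=\theta(F_0,1)\prod_{\pi\mid F_0}\gamma(\pi)$. Therefore, in the region of absolute convergence,
$$\mathcal Z[\psi]:=(1-qv)\mathcal G[\psi]=\sum_{F\in\mathcal P}\gamma(F)\mathcal L(w,\bar\chi_F)\prod_{p\mid F\bar F}\rho_p\prod_{p\nmid F\bar F}E_p(\bar\chi_F(p)).\tag{4.1}$$

Call a quantity depending on $p$ *negligible* on a tube if, on each compact subset, it is $O(R^{-1-\delta})$ for some $\delta>0$. We write $\mathfrak n$ for any such quantity.

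**Lemma 4.** *Let $E_p(\xi)$ and $\rho_p$ be holomorphic on a convex tube $\Omega$. Let $\iota\in\{0,1\}$, and let $\nu$ be an affine function with $\Re\nu>\frac12$ on $\Omega$. (For $\iota=0$ take $\nu=2$.)*

*(i) Suppose that*
$$E_p(\xi)=1-\iota\xi R^{-\nu}+\mathfrak n,\qquad R^{\max(0,\,1/2-\Re w)}\rho_p=\mathfrak n.$$
*Then there is a holomorphic function on $\Omega$ that equals the series (4.1) where $\Re\nu>1$.*

*(ii) Suppose that $\Re w<0$ and $\Re(s+w)>1$ on $\Omega$, that $E_p(\xi)=1+\mathfrak n$, and that for split $p$*
$$r_p:=R^{1/2-w}\rho_p=R^{1/2-s-w}-\iota R^{-\nu}+\mathfrak n.$$
*Then there is a holomorphic function on $\Omega$ that equals $1-q^3uv^2$ times the series (4.1) where $\Re(s+w)>\frac32$ and $\Re\nu>1$.*

*Proof.* (i) The last product in (4.1) is $L(\nu,\bar\chi_F)^{-\iota}\prod_p(1+\mathfrak n)$, uniformly in $F$. It is holomorphic on $\Omega$ and is $O(\|F\|^\varepsilon)$ by (2.3). For $F=1$ we use $L(\nu,1)^{-1}=1-q^{1-\nu}$. By (2.4), the series is majorized on compact sets by a constant times
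$$\prod_p\big(1+2R^{\max(0,\,1/2-\Re w)+2\varepsilon}|\rho_p|\big).$$
This converges for small $\varepsilon$.

(ii) By (2.2), the series equals
$$(1-q^w)\sum_{F\in\mathcal P}\prod_{p\mid F\bar F}r_p\prod_{p\nmid F\bar F}\frac{E_p(\bar\chi_F(p))}{1-\chi_F(p)R^{w-1}}.$$
By Fourier expansion on the cube roots of unity, the last local factor is $1+\sum_{j=1}^3c(p^j)\chi_F(p)^j$. Here $c(p^j)$ is holomorphic, negligible and independent of $F$. This expression equals $1$ when $p\mid F\bar F$.

Extend $c$ multiplicatively, with $c(p^j)=0$ for $j>3$. Interchanging the sums and using reciprocity, we obtain
$$(1-q^w)\sum_{N\in\mathcal M_q}c(N)\prod_{p\text{ split}}\big(1+r_p(\chi_N(\pi)+\chi_N(\bar\pi))\big).$$
Uniformly in $N$, the inner product equals
$$L_{q^2}(s+w-\tfrac12,\chi_N)\,L_{q^2}(\nu,\chi_N)^{-\iota}\prod_p(1+\mathfrak n).$$
If $N$ is not a cube, this is holomorphic on $\Omega$ and is $O(|N|^\varepsilon)$ by (2.3). If $N$ is a cube, both $L$-functions are zeta functions with the factors at $\pi\mid N$ removed. The same conclusion then holds after multiplication by $1-q^3uv^2$. Finally, $\sum_N|c(N)||N|^\varepsilon$ converges uniformly on a given compact set when $\varepsilon$ is small. ∎

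### 4.2. Local computations

From now on put
$$X=R^{-s},\quad Y=R^{-w},\quad U=R^{1/2}X,\quad x=UY,\quad V=U^2Y,$$
$$z=U^3/R,\quad W=U^{-3},\quad\Delta=\ell(z).$$
The triple $(X_\pi,U_\pi,z_\pi)$ equals $(X,U,z)$ for split $p$ and $(X^2,U^2,z^2)$ for inert $p$. In both cases $\Delta=\prod_{\pi\mid p}(1-z_\pi)$.

We write $e[\cdot]$, $E[\cdot]$ and $\rho[\cdot]$ for the quantities attached to a given weight. They are linear in the weight. Formulas for $\rho$, $C$ and $C^*$ refer to split primes. The definitions and (2.7) give the following table.

| weight | $\Delta e(\xi)$ | $\Delta\rho$ |
|---|---|---|
| $H^0$ | $1+\xi X^2$ | $X$ |
| $A$ | $-\xi X^2-z^2$ | $-zX$ |
| $C$ | $-2z(1-z)$ | $-z(1-z)X$ |
| $A^*$ | $-\xi W^2X^2-R^{-2}$ | $-WX/R$ |
| $C^*$ | $-2WR^{-1}\big(1-R^{-1}+\xi(1-W)X^2\big)$ | $-WR^{-1}(2-R^{-1}-W)X$ |
| $(Y^0)^*$ | $\ell(R^{-1})+\xi\ell(W)X^2$ | $(1-R^{-1})(1-W)X$ |
| $(Y^1)^*$ | $Y\big(\xi\ell(R^{-1})+\ell(W)RX^4\big)$ | $(1-R^{-1})(1-W)xX$ |
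| $(Y^2)^*$ | $\xi^2\ell(z)Y^2$ | $0$ |

The entries for $(Y^{n+3})^*$ are $V^3$ times those for $(Y^n)^*$. For $H$ we have
$$\Delta e[H]=\sum_{n\ge0}(\xi Y)^n\prod_{\pi\mid p}\alpha_{\pi,n}+X^2\sum_{n\not\equiv2\,(3)}\xi^{2n+1}V^n,\qquad\Delta\rho[H]=X\sum_{n\not\equiv2\,(3)}\alpha_{\pi,n}x^n.\tag{4.2}$$

Consider the tube
$$\Omega_0=\{\Re s>1,\ \Re(s+w)>1\}.$$
On it $|X|,|XY|,|V|<R^{-1}$, while $|U|,|x|<R^{-1/2}$ and $|z|<R^{-5/2}$. Moreover $\alpha_{\pi,n}=O(1)$, $\alpha_{\pi,1}=\alpha_{\pi,0}$, and $|\alpha_{\pi,n}-\alpha_{\pi,n-1}|\le|U|^{\max(n,3)}$.

After multiplication by $1-\xi Y$, the first sum in (4.2) becomes
$$1+\sum_{n\ge2}(\xi Y)^n\Big(\prod_{\pi\mid p}\alpha_{\pi,n}-\prod_{\pi\mid p}\alpha_{\pi,n-1}\Big)=1+O\big(|x^2U|+|x|^3\big).$$
Hence $E$ and $\rho$ extend holomorphically to $\Omega_0$ for all our weights. Using the definition of $B$, we obtain on $\Omega_0$
$$\begin{aligned}
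E[H]&=1+O(R^{-3/2}),&\rho[H]&=X\big(1+x+O(R^{-3/2})\big),\\
E[B]&\ll R^{-3/2},&\rho[B]&=X\big({-x}+O(R^{-3/2})\big),\\
E[A]&\ll R^{-2},&\rho[A]&\ll|X|R^{-5/2},\\
E[C]&\ll R^{-5/2},&\rho[C]&\ll|X|R^{-5/2}.
\end{aligned}\tag{4.3}$$

For the duals, put $\lambda=\Re s-1>0$. Then $|X|=R^{-1-\lambda}$, $|W|=R^{3/2+3\lambda}$ and $|Y|<R^\lambda$. We also have
$$B^*=H^0-H+\frac{(Y^1)^*+(Y^2)^*+V^3(Y^0)^*}{1-V^3}.$$
The table and (4.3) now give, on $\Omega_0$,
$$\begin{gathered}
E[A^*]=-\xi R^{4s-3}\big(1+O(|Y|+R^{-1/2})\big),\qquad\rho[A^*]\ll R^{-1/2+2\lambda},\\
E[B^*],\ \rho[B^*]\ll|Y|R^{5\lambda}+R^{-3/2},\qquad E[C^*],\ \rho[C^*]\ll R^{1+5\lambda}.
\end{gathered}\tag{4.4}$$

### 4.3. Three tubes

Define the convex tubes
$$\begin{aligned}
\Omega_1&=\Omega_0\cap\{\Re a>-1,\ \Re b>-\tfrac12\},\\
\Omega_2&=\Omega_0\cap\{\Re w>\tfrac12,\ \Re a>\tfrac32+10\lambda,\ \Re b>\tfrac12+10\lambda\},\\
\Omega_3&=\Omega_0\cap\{\Re a>2+10\lambda,\ \Re b>\tfrac32+10\lambda\}.
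\end{aligned}$$
Let $\Omega_i^+$ and $\Omega_i^-$ be the parts where $\Re(s+w)>\frac32$ and $\Re w<0$, respectively.

**The family $\phi$ on $\Omega_1$.** By (4.3),
$$E_p=1+\mathfrak n,\qquad \rho_p=X(1+x-R^{-b}x+\mathfrak n).$$
In particular $\rho_p\ll|X|$, so Lemma 4(i) applies on $\Omega_1^+$ with $\iota=0$. Also $r_p=x-R^{-b}x^2+\mathfrak n$. So Lemma 4(ii) applies on $\Omega_1^-$ with $\iota=1$ and $\nu=2s+2w-1+b$.

**The family $\phi^*$ on $\Omega_2$.** Here $|Y|<R^{-1/2}$. By (4.3) and (4.4),
$$E_p(\xi)=1-\xi R^{-\nu}+\mathfrak n,\qquad\rho_p=\mathfrak n,\qquad\text{with }\nu=a+3-4s.$$
Since $\Re\nu>\frac12$, Lemma 4(i) applies on $\Omega_2$.

**The family $\phi^*$ on $\Omega_3$.** By (4.3) and (4.4),
$$E_p=1+\mathfrak n,\qquad R^{1/2+\lambda}\big(\rho_p-\rho[H]\big)=\mathfrak n.$$
Since $\frac12-\Re w<\frac12+\lambda$, we get $r_p=x+\mathfrak n$. Thus Lemma 4(i) applies on $\Omega_3^+$ and Lemma 4(ii) applies on $\Omega_3^-$, both with $\iota=0$.

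## 5. Proof of Theorem 1

### 5.1. The error term

Put
$$\Phi=(1-qv)(1-q^3uv^2)(1-q^5u^3)(1-q^6u^3v^3)\,\mathcal G[\phi](u,v).$$

**Proposition 5.** *The function $\Phi$ extends holomorphically to a convex tube containing all points $(s,\frac12,0,0)$ with $\Re s>\frac58$.*

*Proof.* Each of $\Omega_1^+,\Omega_2,\Omega_3^+$ meets the region of absolute convergence. For $i=1,3$, the continuations to $\Omega_i^+$ and $\Omega_i^-$ agree on a nonempty open set, by Lemma 4(ii). Repeated use of (T) therefore gives two extensions.

- The function $\Phi$ extends to the convex hull of $\Omega_1^+$, $\Omega_1^-$ and the tube of Proposition 3.
- The function $(1-qv)(1-q^3uv^2)\mathcal G[\phi^*]$ extends to the convex hull $\Omega^*$ of $\Omega_2,\Omega_3^+,\Omega_3^-$.

Up to imaginary translations, the substitution in (3.2) is the involution $(s,w)\mapsto(1-s,\,w+2s-1)$. It fixes $uv^2$, and it sends $1-qv$ to $1-\omega q^2uv$, a factor of $1-q^6u^3v^3$. Hence (3.2) continues $\Phi$ holomorphically to the preimage of $\Omega^*$. Apply (T) once more.

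The closure of the resulting convex base contains the three points
$$\mathbf v_1=(1,0,-1,-\tfrac12),\qquad\mathbf v_2=(0,\tfrac32,\tfrac32,\tfrac12),\qquad\mathbf v_3=(0,1,2,\tfrac32).$$
They come from $\Omega_1^-$ and from the preimages of $\Omega_2$ and $\Omega_3^-$, respectively. So the closure contains
$$\tfrac58\mathbf v_1+\tfrac14\mathbf v_2+\tfrac18\mathbf v_3=(\tfrac58,\tfrac12,0,0).\tag{5.1}$$
The base itself contains $(\sigma,\frac12,0,0)$ for $\sigma>1$, since these points lie in $\Omega_1^+$. Being open and convex, it contains them for all $\sigma>\frac58$. ∎

At $a=b=0$, formula (3.1) gives $E_p=1$ for all $p$ and $\rho_p=X$ for split $p$. By (4.1) and (2.2), for $\Re s>1$,
$$\mathcal G[\phi](u,q^{-1/2})=\sum_{F\in\mathcal P}L(\tfrac12,\chi_F)u^{\deg F}=:\mathcal F(u).$$
The coefficient of $u^m$ in $\mathcal F$ is $\mathfrak M(g)$. Periodicity in $s$ persists under continuation. Proposition 5 therefore shows that
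$$(1-q^2u)(1-q^5u^3)(1-q^{9/2}u^3)\,\mathcal F(u)$$
is holomorphic for $|u|<q^{-5/4}$.

Cauchy's formula on the circle $|u|=q^{-5/4-2\varepsilon}$, with $\varepsilon$ small, gives
$$\mathfrak M(g)=\mathcal C'q^{2m}+q^{5m/3}\sum_\omega c'_\omega\omega^m+q^{3m/2}\sum_\omega d'_\omega\omega^m+O\big(q^{(5/8+\varepsilon)g}\big)$$
for certain constants, where
$$d'_\omega=\lim_{u\to\bar\omega q^{-3/2}}(1-\omega q^{3/2}u)\mathcal F(u).$$
Comparison with (1.1) gives $\mathcal C'=\mathcal C$ and $c'_\omega=c_\omega$. It remains to compute $d'_\omega$.

### 5.2. The new coefficient

First consider $\mathcal Z[\phi^*]$ at $w=1$, with $\Re s>1$ and $\Re a,\Re b$ large. These points lie in $\Omega_2$. Only $F=1$ survives in (4.1), since $\mathcal L(1,\bar\chi_F)=0$ for $F\ne1$. Now $Y=R^{-1}$ and $V=X^2=u^{\deg p}$. Thus
$$\mathcal Z[\phi^*]\big|_{w=1}=\frac{\Pi(u,a,b)}{(1-qu)(1-q^3u^3)},\qquad\Pi=\prod_p(1-R^{-1})(1-V)\,\Delta e[\phi_p^*](1).\tag{5.2}$$

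Write $\sigma=\Re s$. We claim that $\Pi$ converges absolutely and locally uniformly on the convex region
$$\sigma>\tfrac15,\qquad\min\big(\Re a,\Re b,\Re(a+b)\big)>\max\big({-\tfrac15},\,4\sigma-\tfrac32\big).\tag{5.3}$$

In this region $|V|<R^{-2/5}$ and $|z|<1$. Also $|\alpha_{\pi,n}|+|\beta_{\pi,n}|\ll(n+1)\max(1,|U_\pi|)^n$. So the terms of $H$ with $n\ge3$ contribute
$$\ll\sum_{n\ge3}n^2\max(R^{-1},|V|)^n\ll R^{-6/5}$$
to $\Delta e[H](1)$. The terms $n=0,1,2$ contribute $1+V$, $R^{-1}+V^2$ and $\ell(z)R^{-2}$. It follows that
$$(1-R^{-1})(1-V)\Delta e[H](1)=1+O(R^{-6/5}).$$

In $\Delta e[B^*](1)$, the term $n=1$ is $R^{-1}(\ell(R^{-1})-1)+(\ell(W)-1)V^2$. The term $n=2$ vanishes, and the rest is $O(R^{-6/5}+|W^2V|)$. Since $|W|=R^{3\sigma-3/2}$, this and the table show that
$$\Delta e[A^*](1),\ \Delta e[B^*](1),\ \Delta e[C^*](1)\ \ll\ R^{-6/5}+R^{4\sigma-5/2}.$$
The claim follows.

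Fix $\omega$ and put $u_1=\omega/(q^2u)$. Restrict $\Phi$ to a complex affine hyperplane in $(s,w,a,b)$ on which $\omega q^2uv=1$. When $\Re s<0$ and $\Re a,\Re b$ are large, only the term $\omega$ of (3.2) can have a pole there. By (5.2),
$$\Phi=\frac{3(1-qv)(1-q^3uv^2)\,\Gamma_\omega(u)\,\Pi(u_1,a,b)}{(1-qu_1)(1-q^3u_1^3)}.\tag{5.4}$$
The tube of Proposition 5 and the conditions (5.3), imposed on $(u_1,a,b)$, cut out a convex open subset of the hyperplane. By the identity theorem, (5.4) holds on all of it.

In particular, (5.4) holds at $u=\bar\omega q^{-3/2}$, $v=q^{-1/2}$, $a=b=0$. There $u_1=\bar\omega q^{-1/2}$, which corresponds to $\sigma=\frac14$ in (5.3). At this point
$$1-q^5u^3=1-\sqrt q,\qquad \Gamma_\omega(u)=\tfrac13(1-q^{3/2})\big(q+1+3\sqrt q\,\mathbf 1_{\omega=1}\big).$$
Comparing (5.4) with the definition of $\Phi$, we find
$$d'_\omega=\frac{q+1+3\sqrt q\,\mathbf 1_{\omega=1}}{3(1-\sqrt q)(1-\bar\omega\sqrt q)}\,\Pi(\bar\omega q^{-1/2},0,0).$$

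In this value of $\Pi$ we have $Y=t^4$, $V=X^2=\vartheta$, $z=t$ and $W=t^3$. (For inert $p$ only $z^2=t^2$ and $W^2=t^6$ occur.) The table gives $\Delta e[(Y^n)^*](1)=S_n$, and
$$\begin{aligned}
\Delta e[H^0+A^*+C^*](1)&=1-t^8+(1-t^6)\vartheta-(1+\eta)t^7\big(1-t^4+(1-t^3)\vartheta\big)\\
&=S_0+(1+\eta)(1-t^3)(1-t^4)(t^4+t^3\vartheta).
\end{aligned}$$
At $a=b=0$ we have $\phi_p^*=H^0+A^*+C^*+\sum_{n\ge1}(Y^n)^*$. Hence $\Delta e[\phi_p^*](1)=J_p$ and $d'_\omega=d_\omega$.

The relation $d_{\bar\omega}=\overline{d_\omega}$ is clear from (1.2). For $\omega=1$, the prefactor and all local factors are positive, and the product converges absolutely. So $d_1>0$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

For each $p\mid h$, replace $\phi_p$ by the weight $\sum_{n\ge j}Y^n$, with $j$ as in the statement. This weight has $\rho_p=0$ and $E_p(\xi)=(\xi Y)^j$. By (4.1) and (2.2), at $w=\frac12$ and $a=b=0$,
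$$\prod_{p\mid h}R^{j/2}\cdot\mathcal G[\phi]=\sum_{F\in\mathcal P}\chi_F(h)L(\tfrac12,\chi_F)u^{\deg F}.\tag{6.1}$$
Only finitely many weights have changed, so Sections 3–5 apply for each fixed $h$. They give a three-term expansion with the stated $d_\omega(h)$. Comparison for fixed $h$ identifies its first two terms with those of [H1]. It remains to bound $\Phi$ uniformly in $h$.

Write $|E_p|=\max_\xi|E_p(\xi)|$. In the proof of Lemma 4(i) with $\Re w\ge\frac12$, a prime $p\mid h$ multiplies the bound by $O\big(R^\varepsilon(|E_p|+|\rho_p|)\big)$. In the proof of Lemma 4(ii), it multiplies the bound by $O\big(R^\varepsilon(1+|E_p|)(1+|r_p|)\big)$.

Choose real points $\mathbf v_i'$ sufficiently near $\mathbf v_i$, inside the three tubes that produced these vertices. By the table, the factor contributed by $p$ is $O(R^{k+2\varepsilon})$, uniformly in the imaginary parts, with $k$ as follows.

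| | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $\mathbf v_1'$ | $0$ | $0$ | $0$ |
| $\mathbf v_2'$ | $1$ | $-1/2$ | $-1$ |
| $\mathbf v_3'$ | $2$ | $1/2$ | $0$ |

Over a fixed small ball about $(2,\frac12,0,0)$ the factor is $O(1)$, since there $\rho_p=0$ and $|E_p|\le1$.

The function $\Phi$ is periodic in each imaginary direction. By the three lines theorem, the logarithm of its maximum modulus over imaginary parts is a convex function of the real part.

Fix a small $\delta>0$. If the $\mathbf v_i'$ are close enough to the $\mathbf v_i$, then by (5.1) there is a point $\mathbf v_4'$ in the ball with
$$(1-\delta)\big(\tfrac58\mathbf v_1'+\tfrac14\mathbf v_2'+\tfrac18\mathbf v_3'\big)+\delta\mathbf v_4'=\big(\tfrac58+\tfrac{11}8\delta,\tfrac12,0,0\big).$$
Apply convexity and include the factor $R^{j/2}$ from (6.1). For $j=0,1,2$, the resulting exponents of $R$ are $\frac12$, $\frac7{16}$ and $\frac34$, each up to $O(\delta+\varepsilon)$. The product of the implied constants over $p\mid h$ is $O(|h|^\varepsilon)$.

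Thus (6.1) is $O(|h|^{3/4+O(\delta+\varepsilon)})$ on the circle $|u|=q^{-5/4-11\delta/4}$. Cauchy's formula gives Theorem 2. ∎

## References

[B] S. Bochner, *A theorem on analytic continuation of functions in several variables*, Ann. of Math. 39 (1938).

[CG] G. Chinta and P. E. Gunnells, *Constructing Weyl group multiple Dirichlet series*, J. Amer. Math. Soc. 23 (2010).

[DFL] C. David, A. Florea and M. Lalín, *The mean values of cubic $L$-functions over function fields*, Algebra Number Theory 16 (2022). Numbering follows arXiv:1901.00817.

[D1] A. Diaconu, *Mean square values of Hecke $L$-series formed with $r$-th order characters*, Invent. Math. 157 (2004).

[D2] A. Diaconu, *On the third moment of $L(\frac12,\chi_d)$ I: the rational function field case*, J. Number Theory 198 (2019).

[DIPP] A. Diaconu, B. Ion, V. Paşol and A. A. Popa, *On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters*, arXiv:2607.27131.

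[DW] A. Diaconu and I. Whitehead, *On the third moment of $L(\frac12,\chi_d)$ II: the number field case*, J. Eur. Math. Soc. 23 (2021).

[Ho] J. Hoffstein, *Theta functions on the $n$-fold metaplectic cover of SL(2): the function field case*, Invent. Math. 107 (1992).

[H1] Z. Hong, *A secondary term in the first moment of cubic $L$-functions over function fields*, arXiv:2610.33505.

[H2] Z. Hong, *A secondary term in the first moment of primitive cubic Dirichlet $L$-functions*, arXiv:2611.01451.

[HF] Z. Hong and Z. Fang, *Mean value of cubic $L$-functions with fixed genus*, arXiv:2503.17228.

[P] S. J. Patterson, *Note on a paper of J. Hoffstein*, Glasgow Math. J. 49 (2007).
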